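# Fluctuations of last passage percolation at the critical tail index: the catastrophe principle with logarithmic corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** In planar last passage percolation, weights with tail $P(X>x)\sim c_0x^{-2}$ lie on the boundary between linear and superlinear growth. The mean passage time is known to be of order $n(\log n)^{3/4}$. Ganguly, Ginsburg and Nam predicted that the fluctuations of the passage time and the wandering of the geodesic are both smaller than $n$ by polylogarithmic factors. We prove this and find both scales up to constants: they are $n(\log n)^{-1/4}$ and $n(\log n)^{-1/2}$. Larger upward deviations obey a catastrophe principle. They are caused by one weight, and we compute their exact asymptotic probability and the limiting law of the size and location of that weight. No assumption on the curvature of a limit shape is made.

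## 1. Introduction

We study how the best path through a random environment responds to exceptionally large values in that environment. When the tails are light, the fluctuations of the optimum are expected to be a collective effect of many ordinary values. When the tails are heavy, a path may travel far to collect one of them, and a single value can decide both the optimum and the route.

For planar last passage percolation with tail index $\alpha<2$, Hambly and Martin [8] showed that the largest weights determine the passage time at leading order. For $\alpha>2$ the growth is linear [9], and a Flory argument predicts fluctuations of order $n^{3/(2\alpha-1)}$ as long as $\alpha<5$; see [4, 7]. At the critical index $\alpha=2$, weights of all sizes contribute. Ganguly, Ginsburg and Nam [6] began the study of this case. They bounded the passage time below by $cn(\log n)^{3/4}/\log\log n$ and showed that its fluctuations are at most of order $n$. They also predicted that the fluctuations and the wandering are smaller than $n$ by polylogarithmic factors, without proposing exponents. Baslingker, Spivak and Virág [3] recently found the exact order of the mean. We know of no work that determines either of the other two scales.

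This paper determines both. Our starting point is the treatment of long-memory moving averages by Wang and Samorodnitsky [12]. There a large deviation is produced by a single innovation whose effect is not localized. The other innovations are truncated and controlled by Prokhorov's inequality [11], and a sum over the possible positions of the large one yields a non-uniform limiting location. We carry this scheme over to last passage percolation. The difficulty is that the truncated part is now an optimization problem rather than a sum, and its response to a detour must be known very precisely. We find that response from an approximate invariance of the lattice model under area-preserving maps. The corresponding exact invariance of Hammersley's Poisson model is classical [1].

Let $(X_z)_{z\in\mathbb Z^2}$ be i.i.d. copies of a random variable $X\ge0$ with
$$P(X>x)\sim c_0x^{-2},\qquad x\to\infty, \tag{1.1}$$
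where $c_0>0$. For $z\le z'$ in the coordinatewise order, let $T(z,z')$ be the largest total weight of an up-right lattice path from $z$ to $z'$, not counting the weight at $z$. Put $L_n=T(0,(n,n))$. A maximizing path for $L_n$ is a *geodesic*. By [3, Theorem 5],
$$cn(\log n)^{3/4}\le EL_n\le Cn(\log n)^{3/4} \tag{1.2}$$
for large $n$. We use only the lower bound.

The following notation is used throughout:
$$J=\log n,\qquad u=J^{-1/4},\qquad a=a_n=nu,\qquad r=r_n=\lceil nJ^{-1/2}\rceil .$$
For $v=(v_1,v_2)\in[0,\infty)^2$ let $t(v)=(v_1+v_2)/2$, $G(v)=\sqrt{v_1v_2}$ and $D(v)=t(v)-G(v)$. For $v\neq0$,
$$\frac{(v_1-v_2)^2}{8t(v)}\le D(v)\le\frac{(v_1-v_2)^2}{4t(v)}. \tag{1.3}$$
The positive constants $c,C$ depend only on the law of $X$ and may change from line to line. All estimates are for sufficiently large $n$.

Section 2 states the results. Sections 3 and 4 each establish one proposition, on the approximate invariance and on the truncated passage time. The theorems are proved in Sections 5 and 6. Section 7 contains counting estimates and does not depend on Sections 3–6.

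## 2. Main results

Since $EX^2=\infty$, the variance of $L_n$ is infinite, so we measure fluctuations by the first absolute moment.

**Theorem 1.** *Under (1.1), for all large $n$,*
$$cn(\log n)^{-1/4}\le E|L_n-EL_n|\le Cn(\log n)^{-1/4}.$$

The second result describes deviations beyond this scale. Choose a geodesic measurably, and let $Z=(Z_1,Z_2)$ be a site of largest weight on it, the origin excluded.

**Theorem 2.** *Let $n\to\infty$ and let $x$ satisfy $n(\log n)^{-1/4}\ll x\ll n(\log n)^{3/4}$. Then*
$$P(L_n>EL_n+x)\sim\frac{\pi^2c_0}{4\sqrt2}\,\frac{n^2}{(EL_n)^{1/2}\,x^{3/2}}. \tag{2.1}$$
*Conditionally on this event, the vector*
$$\left(\frac{Z_1+Z_2}{2n},\ \frac{Z_1-Z_2}{2n\sqrt{x/EL_n}},\ \frac{X_Z}{x}\right)$$
*converges weakly to the law on $(0,1)\times\mathbb R\times(1,\infty)$ with density proportional to*
$$\omega^{-3}\,\mathbf 1\Big\{\omega>1+\frac{y^2}{2s(1-s)}\Big\} \tag{2.2}$$
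*at $(s,y,\omega)$. Under the same conditioning, the second largest weight on the geodesic, divided by $x$, tends to $0$ in probability.*

**Remark 2.1.** As in [12], the location of the catastrophe is not uniform. Its position along the diagonal has limiting density $(8/\pi)\sqrt{s(1-s)}$. The tail exponent $3/2$ agrees with the value $\alpha-1/2$ conjectured in [7] for $2<\alpha<5$. Taking $x=\lambda n$ with $\lambda$ fixed gives a probability of order $\lambda^{-3/2}(\log n)^{-3/8}$. The estimates of [6] at this scale are the upper bound $C\lambda^{-4/3}$ and a lower bound by a negative power of $\log n$.

The last result concerns the route. Let $\Delta_n$ be the maximum of $|z_1-z_2|$ over the sites of the chosen geodesic.

**Theorem 3.** *Under (1.1),*
$$\lim_{K\to\infty}\liminf_{n\to\infty}P\Big(K^{-1}\le\frac{\Delta_n}{n(\log n)^{-1/2}}\le K\Big)=1.$$

**Remark 2.2.** The two scales solve $a^2\asymp nr$ and $a\asymp J^{3/4}r^2/n$. Thus the largest weight in a strip of width $r$ just pays for the detour needed to reach it. By Theorems 1 and 2, the variables $(L_n-EL_n)/a_n$ are tight and every subsequential limit is non-degenerate. We do not prove that the limit is unique.

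## 3. An approximate invariance of the lattice model

We need to vary the weights. For $1\le H\le n^2$, call a Borel function $f$ *$H$-bounded* if $0\le f(w)\le5\min(w,H)$. Let $T^f$ be the passage time with weights $f(X_z)$, and put
$$\Phi_f(\theta;v)=\theta^{-1}\log Ee^{\theta T^f(0,v)},\qquad \Phi_f(0;v)=m_f(v)=ET^f(0,v).$$
Real coordinates are rounded down, and a scalar argument $s$ stands for $(s,s)$. The function $\Phi_f(\theta;v)$ is nondecreasing in $f$, $\theta$ and $v$, and is superadditive in $v$. We write $E_\theta$ for expectation under the law with density proportional to $e^{\theta T^f(0,v)}$.

The main result of this section says that a rectangle may be replaced by the square of the same area.

**Proposition 1.** *If $f$ is $H$-bounded and $0\le\theta\le1/H$, then for all $v\in[0,\infty)^2$,*
$$|\Phi_f(\theta;v)-\Phi_f(\theta;G(v))|\le J^{2/3}D(v)+J^{-1/2}t(v)+n^{2/3}. \tag{3.1}$$

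Fix $f$ and $\theta$, and write $\Phi(v)$. Counting the weight at the origin adds the same constant to $\Phi(v)$ for every $v$. So in the next two lemmas we may work with the full array of $(v_1+1)\times(v_2+1)$ sites.

Both lemmas use one observation. Suppose a second passage time $T'$ is coupled with $T$ so that $E[T'\mid (X_z)]\ge T-Y$, where $Y$ is a function of $(X_z)$. Two applications of Jensen's inequality give
$$\theta^{-1}\log Ee^{\theta T'}\ge\theta^{-1}\log Ee^{\theta T}-E_\theta Y, \tag{3.2}$$
with the obvious interpretation at $\theta=0$. Since weights are nonnegative, any totally ordered set of sites gives a lower bound on a passage time.

**Lemma 3.1.** *If all coordinates of $v,v'$ lie in $[s,Ms]$, where $s\ge1$, then $|\Phi(v)-\Phi(v')|\le CJM(|v-v'|+1)$.*

*Proof.* Delete $d$ of the $k$ columns uniformly at random. Each site of an optimal path survives with probability $1-d/k$, so (3.2) holds with $Y=(d/k)T$. Apply Lemma 7.1(ii), argue in the same way for rows, and use monotonicity. ∎

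**Lemma 3.2.** *Let $b=\lceil J^2\rceil$. For all integers $i,j\ge1$,*
$$\big|\Phi\big((b+1)i-1,\,bj-1\big)-\Phi\big(bi-1,\,(b+1)j-1\big)\big|\le C(i+j)\log J .$$

*Proof.* Divide the first array into $i\times j$ blocks, each with $b+1$ columns and $b$ rows. Choose $U$ uniformly from $\{1,\dots,b+1\}$, independently of the weights. In every block, remove column $U$ and use its $b$ weights as a new top row of that block. The result is an i.i.d. array of the second shape. The order relations between sites that were not moved are preserved.

A *band* is a row of blocks or a column of blocks. Let $\Pi$ be an optimal path in the first array. Call a site of $\Pi$ *dominant* if its weight is strictly larger than that of every other site of $\Pi$ in its two bands. Each band contains at most one dominant site. Discard from $\Pi$:

- every moved site that is not dominant;
- every site that shares a band with a moved dominant site other than itself.

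The remaining sites are totally ordered in the new array. Indeed, a remaining moved site stays in its block, and all other remaining sites lie in blocks strictly southwest or strictly northeast of that block.

Dominant sites are never discarded. Any other site is discarded only if it, or the dominant site in one of its two bands, is moved. This has probability at most $3/(b+1)$. So (3.2) holds with $Y=3W/(b+1)$, where $W$ is the total weight of the non-dominant sites of $\Pi$. Lemma 7.1(iv) gives $E_\theta W\le Cb(i+j)\log b$. This proves one inequality, and interchanging rows and columns proves the other. ∎

*Proof of Proposition 1.* Assume $v_1\ge v_2$. We show that
$$|\Phi(v)-\Phi(G(v))|\le C(v_1-v_2)\log J+Ct(v)/J+CJ\sqrt n. \tag{3.3}$$
If $v_1\le\sqrt n$, this follows from Lemma 7.1(ii).

Suppose $v_1>\sqrt n$ and $v_2\ge v_1/J^2$. Put $\lambda=1+1/b$ and $v^{(k)}=(\lambda^{-k}v_1,\lambda^kv_2)$. Let $k_*\le Cb\log J$ be the last $k$ with $v^{(k)}_1\ge v^{(k)}_2$. For $k<k_*$, the points $v^{(k)}$ and $v^{(k+1)}$ are within distance $Cb$ of a pair covered by Lemma 3.2. Together with Lemma 3.1, this gives
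$$|\Phi(v^{(k)})-\Phi(v^{(k+1)})|\le C\big(v^{(k)}_1-v^{(k+1)}_1\big)\log J+CJ^3b .$$
Sum over $k$. The point $v^{(k_*)}$ is within $CG(v)/b$ of $(G(v),G(v))$, so Lemma 3.1 bounds the remaining difference by $Ct(v)/J+CJ$. This proves (3.3) in this case.

Finally, suppose $v_1>\sqrt n$ and $v_2<v_1/J^2$. The previous case and Lemma 7.1(ii) give $\Phi(v)\le\Phi(v_1,v_1/J^2)\le Cv_1\log J+CJ\sqrt n$. Also $\Phi(G(v))\le Cv_1$. So (3.3) holds again.

By (1.3), $v_1-v_2\le(8t(v)D(v))^{1/2}$. Hence the first term in (3.3) is at most $\frac12J^{-1/2}t(v)+CJ^{1/2}(\log J)^2D(v)$, and (3.1) follows. ∎

## 4. The truncated passage time

For $f(w)=w\mathbf 1\{w\le h\}$ we write $T^h$, $L_n^h$, $m_h$ and $\Phi_h$. By superadditivity and Lemma 7.1(ii), the limit
$$\gamma_h=\lim_{s\to\infty}m_h(s)/s=\sup_{s>0} m_h(s)/s$$
exists and is finite. Set $\gamma=\gamma_a$.

**Proposition 2.** *There is $\kappa\in(0,1/2)$ such that, for $n^{7/8}\le h\le n^{3/2}$ and $s\ge0$,*
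$$m_{2h}(s)-m_h(s)\le Cus, \tag{4.1}$$
$$\Phi_h(\theta;s)\le m_h(s)+Cush\theta\quad(0\le\theta\le\kappa/h),\qquad \operatorname{Var}T^h(0,(s,s))\le Cush. \tag{4.2}$$
*Moreover, $cJ^{3/4}\le\gamma\le CJ^{3/4}$ and*
$$0\le\gamma s-m_a(s)\le Ca,\qquad 0\le s\le4n. \tag{4.3}$$

We first record a lower bound. Suppose $f(w)=w$ for $w\le\sqrt n$, and let $s_0=\lfloor n^{1/4}\rfloor$. Then $m_f(s_0)\ge EL_{s_0}-(s_0+1)^2E[X;X>\sqrt n]\ge EL_{s_0}-C$. By (1.2) and superadditivity,
$$m_f(s)\ge cJ^{3/4}(s-n^{1/4}),\qquad s\ge0. \tag{4.4}$$

The next lemma bounds the effect of a sparse set of weights by summing over their locations.

**Lemma 4.1.** *Let $g$ be $H$-bounded, with $g(w)=w$ for $w\le\sqrt n$. Let $f\ge0$ be bounded and equal to $g$ outside a Borel set $B$. Let $0<\theta\le\min(1/H,n^{-2/3})$ and $\nu=E[e^{\theta f(X)};X\in B]$. Then for all integers $N\geq 1$,*
$$\Phi_f(\theta;N)\le\Phi_g(\theta;N)+N\big(J^{-1/2}+Cu\,\nu^{2/3}\theta^{-4/3}\big).$$

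*Proof.* List the sites of an optimal path at which $X\in B$, and bound the maximum by the sum over all such lists. The pieces between listed sites use disjoint sets of weights, so
$$Ee^{\theta T^f(0,(N,N))}\le\sum_{k\ge0}\nu^k\sum_{v^1,\dots,v^{k+1}}\exp\Big(\theta\sum_{i=1}^{k+1}\Phi_g(\theta;v^i)\Big).$$
Here the $v^i\in\mathbb Z_+^2$ sum to $(N,N)$, and $v^i\neq0$ for $i\le k$. The term with $k=0$ equals $e^{\theta\Phi_g(\theta;N)}$.

Let $k\ge1$ and $d=\sum_iD(v^i)$, so that $\sum_iG(v^i)=N-d$. By (3.1) and superadditivity,
$$\sum_i\Phi_g(\theta;v^i)\le\Phi_g(\theta;N)-m_g(d)+J^{2/3}d+J^{-1/2}N+(k+1)n^{2/3}.$$
By (4.4), the corresponding summand is at most
$$C^k\,e^{\theta\Phi_g(\theta;N)+\theta J^{-1/2}N}\prod_{i\le k}e^{-c\theta J^{3/4}D(v^i)}.$$
By (1.3), the sum of $e^{-c\theta J^{3/4}D(v)}$ over $v_1+v_2=\tau\geq 1$ is at most $C(\tau/\theta J^{3/4})^{1/2}$. Comparison with the Dirichlet integral gives
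$$\sum_{\tau_1+\dots+\tau_k\le2N}\ \prod_i\tau_i^{1/2}\le\frac{C^kN^{3k/2}}{\Gamma(3k/2+1)}\le\Big(\frac{(CN)^k}{k!}\Big)^{3/2},$$
where the last step uses log-convexity of $\Gamma$. With $y=CNu\nu^{2/3}\theta^{-1/3}$ we conclude that
$$e^{\theta(\Phi_f(\theta;N)-\Phi_g(\theta;N))}\le e^{\theta J^{-1/2}N}\sum_{k\ge0}(y^k/k!)^{3/2}\le e^{\theta J^{-1/2}N+3y/2}. \qquad∎$$

*Proof of (4.1) and (4.2).* Fix an integer $N\ge1$ and omit it from $\Phi$. Let $I_j=(2^{j-1},2^j]$, and let $i_0$ be the least integer with $2^{i_0}\ge n^{3/4}$. For $i\ge i_0$ with $2^i\le n^2$, let $\mathcal C_i$ be the class of functions $f$ such that:

- $f(w)=w$ for $w\le2^{i_0}$;
- $0\le f\le(1+2^{-(i-j)/2})2^j$ on $I_j$ for $i_0<j\le i$;
- $f(w)=0$ for $w>2^i$.

These functions are $2^i$-bounded. Let $\kappa\in(0,1/2)$, to be chosen below, and put
$$\theta_i=\kappa2^{-i},\qquad d_i=N^{-1}\sup_{f\in\mathcal C_i}\big(\Phi_f(\theta_i)-\Phi_f(0)\big).$$
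Write $f^{[l]}=f\mathbf 1_{[0,2^l]}$. Suppose $f^{[l-1]}\in\mathcal C_{l-1}$ and $0\le f\le3\cdot2^l$ on $I_l$. Apply Lemma 4.1 at $\theta_{l-1}$ with $B=I_l$, so that $\nu\le C4^{-l}$. For $\theta\le\theta_{l-1}$, monotonicity in $\theta$ gives
$$\Phi_{f^{[l]}}(\theta)-\Phi_{f^{[l-1]}}(\theta)\le\Phi_{f^{[l]}}(\theta_{l-1})-\Phi_{f^{[l-1]}}(0)\le N(C_\kappa u+d_{l-1}), \tag{4.5}$$
where $C_\kappa=C\kappa^{-4/3}$. Until $\kappa$ is chosen, the constants $C$ do not depend on it.

Now let $f\in\mathcal C_i$ and $\theta\le\theta_i$. For $i_0<j\le i$, let $N_j$ be the number of sites with $X\in I_j$ on an optimal path for $f$. We estimate $N_j$ by raising these weights. Put
$$\varepsilon_j=(\sqrt2-1)2^{j-(i-j)/2},\qquad \tilde f=f+\varepsilon_j\mathbf 1_{I_j}.$$
Since $T^{\tilde f}\ge T^f+\varepsilon_jN_j$, Jensen's inequality gives $\varepsilon_jE_\theta N_j\le\Phi_{\tilde f}(\theta)-\Phi_f(\theta)$. The choice of $\varepsilon_j$ ensures that $\tilde f^{[l]}\in\mathcal C_l$ for $i_0\le l<i$. Also $f\ge\tilde f^{[j-1]}$. Summing (4.5) for $\tilde f$, we obtain
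$$\varepsilon_jE_\theta N_j\le N\sum_{l=j}^i(C_\kappa u+d_{l-1}).$$
Lemma 7.1(i) bounds $\Phi_f'(\theta)$ by the expected sum of squared weights on the optimal path. We use the last display for weights above $2^{i_0}$ and Lemma 7.1(iii) for the others. This gives
$$\Phi_f'(\theta)\le CN2^i\Big(C_\kappa u+2^{-(i-i_0)}+\sum_{l=i_0}^{i-1}2^{-(i-l)/2}d_l\Big). \tag{4.6}$$
Integrating over $[0,\theta_i]$ shows that $d_i$ is at most $C\kappa$ times the expression in parentheses. If $\kappa$ is a small enough constant, induction on $i$ yields
$$d_i\le C_\kappa u+2^{-(i-i_0)/4}.$$

Fix such a $\kappa$. For $2^i\ge n^{7/8}/2$, both $d_i$ and the expression in parentheses in (4.6) are at most $Cu$. Then (4.5) with $\theta=0$ gives (4.1). The function $w\mathbf 1\{w\le h\}$ belongs to $\mathcal C_i$ when $h\in I_i$, so (4.6) gives the first part of (4.2), after halving $\kappa$. Letting $\theta\downarrow0$ gives the variance bound. ∎

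*Proof of the remaining claims.* Taking $n=h$ in (4.1) gives $\gamma_{2h}-\gamma_h\le C(\log h)^{-1/4}$ for large $h$. Summing over dyadic $h$ gives $\gamma\le CJ^{3/4}$. The lower bound on $\gamma$ follows from (4.4).

For (4.3) we use coarse graining, in the spirit of Alexander [2]. Let $A(s)=\gamma s-m_a(s)\ge0$. If $s\le nJ^{-3}$, then $A(s)\le\gamma s\le Cu\sqrt{ns}$. Now let $nJ^{-3}\le s\le4n$. We may assume that $s$ is an integer, because rounding changes $A$ by at most $\gamma$. Set
$$h=us/4,\quad\theta=\kappa/h,\quad\delta=\lfloor s/8\rfloor,\quad\ell=s-2\delta,\quad\rho=\lceil sJ^{-1/2}\rceil,\quad\delta'=\delta-\rho^2/\delta .$$
Let $Y_k$ be the maximum of $T^h(z,z')$ over ordered pairs of the form
$$z=(w,-w),\qquad z'=(\ell+k\rho+w',\,\ell-k\rho-w'),\qquad 0\le w,w'<\rho .$$
We consider only those $k$ for which such a pair exists. Cut a path from $0$ to $(N\ell,N\ell)$ at the lines $z_1+z_2=2i\ell$, and record the interval of length $\rho$ in which it meets each line. Independence and translation invariance give $Ee^{\theta T^h(0,(N\ell,N\ell))}\le(\sum_kEe^{\theta Y_k})^N$. Letting $N\to\infty$,
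$$e^{\theta\gamma_h\ell}\le\sum_kEe^{\theta Y_k}. \tag{4.7}$$

Extend each path counted in $Y_k$ backwards to $p=(-\delta,-\delta)$ and forwards to $q=p+v$, where $v=(s+k\rho,s-k\rho)$. By (3.1), each extension has mean at least $m_h(\delta')-Cus$. The extensions are independent of the $\sigma$-field $\mathcal G$ generated by the weights with $0<z_1+z_2\le2\ell$. Therefore
$$Y_k+2m_h(\delta')-Cus\le E[T^h(p,q)\mid\mathcal G].$$
We have $D(v)\ge k^2s/(2J)$ and $m_h(G(v))\le m_h(s)-m_h(D(v))$. So (3.1), (4.2) and (4.4) give
$$\Phi_h(\theta;v)\le m_h(s)-ck^2us+Cus .$$
By conditional Jensen and (4.7), $\gamma_h\ell\le m_h(s)-2m_h(\delta')+Cus$. Since $\gamma_h(\delta-\delta')\le Cus$, it follows that
$$\gamma_hs-m_h(s)\le2\big(\gamma_h\delta'-m_h(\delta')\big)+Cus .$$

By (4.1), changing the truncation from $h$ to $a$ changes the means by at most $Cu\log(8n/s)$ per unit length. Hence
$$A(s)\le2A(\delta')+Cus\log(8n/s)\le 2A(\delta')+Cu\sqrt{ns}.$$
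The quantity $M=\sup_{0<s\le4n}A(s)/(u\sqrt{ns})$ is finite. As $\delta'\le s/8$, it satisfies $M\le(2/\sqrt8)M+C$. Thus $M\le C$, which proves (4.3). ∎

## 5. The single large weight

In this section we prove Theorems 1 and 2. We begin with the truncated passage time in a rectangle.

**Lemma 5.1.** *Let $a\le h\le n^{3/2}$, and let $v\in\mathbb Z_+^2$ satisfy $t(v)\le4n$. Then*
$$m_h(v)\ge\gamma G(v)-J^{2/3}D(v)-Ca, \tag{5.1}$$
$$\Phi_h(\kappa/h;v)\le\gamma G(v)+J^{2/3}D(v)+Ca\log(2h/a), \tag{5.2}$$
$$E|T^h(0,v)-\gamma G(v)|\le CJ^{2/3}D(v)+Ca\log(2h/a). \tag{5.3}$$

*Proof.* The first two bounds follow from Propositions 1 and 2. Take $h=a$, and let $Y$ be $T^a(0,v)$ minus the right side of (5.2). Then $Ee^{\kappa Y/a}\le1$, so $EY_+\le a/\kappa$. Since $E|Y|=2EY_+-EY$, (5.1) gives (5.3) for $h=a$. For larger $h$, add $E(T^h-T^a)=m_h(v)-m_a(v)$, which is bounded by (5.1) and (5.2). ∎

The next bound takes the place of Prokhorov's inequality in [12].

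**Lemma 5.2.** *For $3a\le h\le n^{3/2}$ and $x>0$,*
$$P(L_n^h>\gamma n+x)\le C(a/h)^{x/(2h)}.$$

*Proof.* Let $y=h/a$, $\theta=(\log y)/(2h)$ and $h'=\kappa/\theta$, so that $ca\le h'\le h$. By Proposition 2,
$$\theta\big(\Phi_{h'}(\theta;n)-\gamma n\big)\le C(a/h')\log(2+h'/a)\le C .$$
Restore the weights in $(h',h]$ using Lemma 4.1. Here $\nu\le Ce^{\theta h}\theta^2=C\sqrt y\,\theta^2$, so $\theta\Phi$ increases by at most $C\theta ay^{1/3}\le C$. Thus $Ee^{\theta(L_n^h-\gamma n)}\le C$, and Markov's inequality completes the proof. ∎

For a site $z\ne0$ of $[0,n]^2$, put
$$\Xi(z)=D(z)+D((n,n)-z)\ge\frac{(z_1-z_2)^2}{8n}.$$
Let $S^h(z)$ be the largest weight of a path from $0$ to $(n,n)$ through $z$, with truncation at $h$ and with the weight at $z$ omitted. It is independent of $X_z$. It differs from $T^h(0,z)+T^h(z,(n,n))$ by the truncated weight at $z$.

**Lemma 5.3.** *For $a\le h\le n^{3/2}$ and $M\ge0$,*
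$$\sum_{z:\,J^{3/4}\Xi(z)\ge Mh}P\big(S^h(z)>\gamma n-2h\big)\le Ce^{-cM}a^{3/2}h^{1/2}. \tag{5.4}$$
*For $a\le h\le nJ$,*
$$P\big(L_n>\gamma n-h,\ \text{some geodesic collects a weight}>h\big)\le C(a/h)^{3/2}. \tag{5.5}$$

*Proof.* By (5.2) and Markov's inequality, each probability in (5.4) is at most $C\exp(-cJ^{3/4}\Xi(z)/h)$. Half of this exponent supplies the factor $e^{-cM}$. The other half, summed over $z$, gives at most $Cn(nhJ^{-3/4})^{1/2}=Ca^{3/2}h^{1/2}$.

On the event in (5.5), the largest weight on the geodesic lies in $(h'/2,h']$ for some $h'=2^kh$ with $k\ge1$. Its site satisfies $S^{h'}(z)>\gamma n-2h'$. If $h'\le n^{3/2}$, independence and (5.4) bound the probability of this by $C(a/h')^{3/2}$. The probability that the square contains a weight above $n^{3/2}/2$ is at most $C/n\le C(a/h)^{3/2}$. Summing over $k$ proves (5.5). ∎

*Proof of the upper bound in Theorem 1.* Lemma 5.2 and (5.5), both with $h=x/4$, give
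$$P(L_n>\gamma n+x)\le C(a/x)^{3/2},\qquad 12a\le x\le4nJ .$$
Let $h=nJ$. Integrate the tail of $L_n^h-\gamma n$, using this bound up to $4h$ and Lemma 5.2 beyond $4h$. We get $E(L_n^h-\gamma n)_+\le Ca$. Also
$$E(L_n-L_n^h)\le(n+1)^2E[X;X>h]\le Cn/J .$$
Finally, $L_n\ge L_n^a$, and $E|L_n^a-\gamma n|\le Ca$ by (5.3). Therefore
$$E|L_n-\gamma n|\le Ca. \tag{5.6}$$
In particular, $|EL_n-\gamma n|\le Ca$ and $E|L_n-EL_n|\le Ca$. ∎

*Proof of Theorem 2.* Let $\mathcal E=\{L_n>EL_n+x\}$ and $Q=(a/x)^{3/2}$, so that $Q\to0$. By (5.6), $\mathcal E\subset\{L_n>\gamma n+x/2\}$ for large $n$. Fix $\tau\in(0,1/8]$, a large $K$ and a small $\varepsilon>0$. Call a site *large* if its weight exceeds $\tau x$, and let
$$\mathcal U=\{z:\gamma\Xi(z)\le K^2x\}.$$
Then $|\mathcal U|\le CKa^{3/2}x^{1/2}$, so the expected number of large sites in $\mathcal U$ is $O(Q)$. We exclude five events.

1. $\mathcal E$ occurs and the geodesic has no large site. By Lemma 5.2, this has probability $O((a/x)^2)=o(Q)$.
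2. $\mathcal E$ occurs and the geodesic collects a weight above $Kx$. By (5.5), this has probability at most $CK^{-3/2}Q$.
3. Some large site $z\notin\mathcal U$ has $S^{Kx}(z)>\gamma n-2Kx$. By (5.4) with $h=Kx$ and $M=cK$, this has probability at most $C\tau^{-2}K^{1/2}e^{-cK}Q$.
4. $\mathcal U$ contains two large sites. This has probability $O(Q^2)$.
5. Some large site $z\in\mathcal U$ has $|S^{Kx}(z)-\gamma(n-\Xi(z))|>\varepsilon x$. By (5.3), this difference is $o(x)$ in $L^1$, uniformly on $\mathcal U$. By independence, the event has probability $o(Q)$.

Work outside these events. If $\mathcal E$ occurs, the geodesic has exactly one large site $Z$. This site lies in $\mathcal U$, and $L_n=X_Z+S^{Kx}(Z)$, so $X_Z>(1-2\varepsilon)x+\gamma\Xi(Z)$. Conversely, if some $z\in\mathcal U$ has $X_z>(1+2\varepsilon)x+\gamma\Xi(z)$, then $L_n\ge X_z+S^{Kx}(z)>EL_n+x$.

Let $\mathcal E'$ be the event that $X_z>x+\gamma\Xi(z)$ for some $z\in\mathcal U$. By (1.1), the probability that some $z\in\mathcal U$ has $|X_z-x-\gamma\Xi(z)|\le2\varepsilon x$ is at most $(CK\varepsilon+o(1))Q$. Letting $\varepsilon\downarrow0$, we conclude that
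$$\lim_{K\to\infty}\limsup_{n\to\infty}\ Q^{-1}P(\mathcal E\triangle\mathcal E')=0. \tag{5.7}$$
Outside an event that is negligible in the same sense, $Z$ is the site that realizes $\mathcal E'$, and all other weights on the geodesic are at most $\tau x$.

It remains to sum over locations. Write $z=(ns+w,ns-w)$ with $w=y\sqrt{nx/\gamma}$. In the coordinates $(s,y)$ the lattice has $2n\sqrt{nx/\gamma}$ sites per unit area, and $|y|\le CK$ on $\mathcal U$. Since $x=o(n\gamma)$,
$$\frac{\gamma\Xi(z)}x\to\frac{y^2}{2s(1-s)}$$
locally uniformly on $(0,1)\times\mathbb R$. Consider the measure
$$\sum_{z\in\mathcal U}P\big((s,y,X_z/x)\in\cdot\,,\ X_z>x+\gamma\Xi(z)\big),$$
divided by $2c_0n^{3/2}\gamma^{-1/2}x^{-3/2}$, a quantity of order $Q$. By (1.1) and bounded convergence, it converges weakly to the measure whose density is twice (2.2), restricted to $y^2\le2K^2s(1-s)$. As $K\to\infty$, the mass of this limit tends to
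$$\int_0^1\!\!\int_{\mathbb R}\Big(1+\frac{y^2}{2s(1-s)}\Big)^{-2}dy\,ds=\frac\pi{\sqrt2}\int_0^1\sqrt{s(1-s)}\,ds=\frac{\pi^2}{8\sqrt2}.$$
Multiple counting costs only $O(Q^2)$, and $\gamma\sim EL_n/n$ by (5.6). Together with (5.7), this proves (2.1) and the weak convergence. The claim about the second largest weight follows because $\tau$ is arbitrary. ∎

**Remark 5.1.** For every $\varepsilon>0$ there is $K_0$ with the following property. If $K\ge K_0$ and $x=Ka$, the ratio of the two sides of (2.1) lies in $(1-\varepsilon,1+\varepsilon)$ for all large $n$. Otherwise there would be a sequence of pairs $(n,K)$, with $K\to\infty$ and $K\le J^{1/2}$, contradicting Theorem 2. For $x=Ka$ the right side of (2.1) is of order $K^{-3/2}$.

*Proof of the lower bound in Theorem 1.* For a large fixed $K$, Remark 5.1 gives $E|L_n-EL_n|\ge Ka\,P(L_n>EL_n+Ka)\ge ca$. ∎

## 6. Wandering of the geodesic

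In this section we prove Theorem 3. The upper bound compares the cost of a detour with the size of the fluctuations, as in Newman and Piza [10].

*The upper bound.* Fix a large $M$ and let $h=Ma$. By (5.5) and (5.6), outside an event of probability $C/M$ we have $L_n>\gamma n-h$, and the geodesic collects no weight above $h$.

For $|k|r\le n$, let $\mathcal S_k$ be the set of sites of $[0,n]^2$ with $kr\le(z_1-z_2)/2<(k+1)r$. Put $q_k=(3n+kr,3n-kr)$. Let $\mathcal M_i$ be the conditional expectation of $T^h(0,q_k)$ given the weights with $z_1+z_2\le i$. For $z\in\mathcal S_k$ we have $D(q_k-z)\le Cr^2/n$, so (5.1) gives
$$\mathcal M_{z_1+z_2}\ge T^h(0,z)+m_h(q_k-z)\ge T^h(0,z)+\gamma(3n-t(z))-Ca .$$
By (1.3) and (5.2), $\Phi_h(\kappa/h;q_k)\le3\gamma n-2c_1k^2a+Ch$ for some $c_1>0$. Apply Doob's inequality to the submartingale $e^{\kappa\mathcal M_i/h}$. Outside an event of probability $Ce^{-ck^2/M}$,
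$$T^h(0,z)\le\gamma t(z)-c_1k^2a+Ca\qquad\text{for all }z\in\mathcal S_k .$$

The reflection $(z_1,z_2)\mapsto(n-z_2,n-z_1)$ preserves $\mathcal S_k$. It gives the same bound for $T^h(z,(n,n))$, with $n-t(z)$ in place of $t(z)$ and an extra $h$ for the endpoint. So, outside an event of probability $Ce^{-ck^2/M}$, every path that meets $\mathcal S_k$ has truncated weight at most
$$\gamma n-2c_1k^2a+Ca+h .$$
This is less than $\gamma n-h$ once $|k|$ is large in terms of $M$. Summing over $k$, we obtain $\limsup_{K\to\infty}\limsup_nP(\Delta_n>Kr)\le C/M$. Now let $M\to\infty$.

*The lower bound.* Write $\mu_s=EL_s$. We first show that, for large integers $s$,
$$\mu_{2s}-2\mu_s\ge ca_s. \tag{6.1}$$
Let $L_s'=T((s,s),(2s,2s))$. It is an independent copy of $L_s$, and $L_{2s}\ge L_s+L_s'$. Take $x=Ka_s$ with $K$ large and fixed, and let $p$ be the right side of (2.1) for the pair $(s,x)$. By (4.1) and (5.6), $\mu_{2s}\sim2\mu_s$. Since $2^{3/2}>2.7$ and $2(0.9)^{-3/2}<2.4$, Remark 5.1 gives, for large $s$,
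$$P(L_{2s}-\mu_{2s}>x)\ge2.7p,$$
$$P(L_s+L_s'-2\mu_s>0.95x)\le2P(L_s-\mu_s>0.9x)+P(L_s-\mu_s>0.05x)^2\le2.5p .$$
As $\mu_{2s}\ge2\mu_s$, the nonnegative variable $L_{2s}-L_s-L_s'$ exceeds $0.05x$ with probability at least $0.2p$. Taking expectations proves (6.1).

Now fix a large integer $k$, and put $s=\lfloor2^{-k}n\rfloor$ and $h=a_s$. Iterating (6.1) gives $\mu_n\ge n\mu_s/s+cka$ for large $n$. On the other hand, (5.6) at size $s$ gives
$$m_h(n)\le\gamma_hn\le n\mu_s/s+Ca .$$
Thus $EL_n-EL_n^h\ge(ck-C)a$. By (4.2), $\operatorname{Var}L_n^h\le Ca^2$. With Theorem 1 and Markov's inequality, this yields $P(L_n=L_n^h)\le C/k$.

The strip $|z_1-z_2|\le\varepsilon r$ of the square contains a weight above $h$ with probability at most $C\varepsilon nr/h^2\le C4^k\varepsilon$. If it contains no such weight and $\Delta_n\le\varepsilon r$, then $L_n=L_n^h$. Hence
$$\limsup_{n\to\infty}P(\Delta_n\le\varepsilon r)\le C/k+C4^k\varepsilon .$$
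Let $\varepsilon\downarrow0$ and then $k\to\infty$. This completes the proof of Theorem 3. ∎

## 7. Some estimates of counts along paths

Consider a rectangular array, and let $N$ be the sum of its numbers of rows and columns. Let $f$ be $H$-bounded, and write $f_z=f(X_z)$. Let $T$ be the largest weight of an up-right path between the two corners, with or without the first corner. Put $\Phi(\theta)=\theta^{-1}\log Ee^{\theta T}$, and let $E_\theta$ denote expectation under the tilt $e^{\theta T}$.

**Lemma 7.1.** *For $0\le\theta\le1/H$ the following hold.*

(i) *If $\Pi$ is an optimal path, then $\Phi'(\theta)\le\frac12E_\theta\sum_{z\in\Pi}f_z^2$, the sum being over the counted sites.*

(ii) $\Phi(\theta)\le E_\theta T\le CJN$.

(iii) *For $1\le h\le H$, the variable $V_h=\max_\Pi\sum_{z\in\Pi}f_z^2\mathbf 1\{f_z\le h\}$ satisfies $E_\theta V_h\le ChN$.*

(iv) *Suppose the array is divided into equal blocks with sides at most $b+1$, where $b\ge2$. Let $W^*$ be the maximum, over paths, of the total weight of the non-dominant sites, as defined in the proof of Lemma 3.2. Then $E_\theta W^*\le CN\log b$.*

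The proof uses the following modified logarithmic Sobolev inequality [5, Theorem 6.6]. Let $T$ be a bounded function of finitely many independent variables, and let $T_z$ be a function that does not depend on the variable indexed by $z$. With $\phi(x)=e^x-x-1$,
$$\theta E[Te^{\theta T}]-Ee^{\theta T}\log Ee^{\theta T}\le\sum_zE\big[e^{\theta T}\phi(-\theta(T-T_z))\big].$$

*Proof.* Let $T_z$ be the passage time with $f_z$ replaced by $0$. Then $0\le T-T_z\le f_z\mathbf 1\{z\in\Pi\}$, and $\phi(-x)\le x^2/2$ for $x\ge0$. The relative entropy of the tilted law is $\mathcal H=\theta^2\Phi'(\theta)$. So the inequality above gives (i).

For $j\ge0$, call a site *$j$-marked* if $f_z>2^j$. This has probability $p_j\le C4^{-j}$. Let $Y_j$ be the largest number of $j$-marked sites on a path. A path has at most $N$ sites, and for $k\le N$ there are at most $((2N)^k/k!)^2$ totally ordered sets of $k$ sites. Therefore
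$$Ee^{\lambda Y_j}\le\sum_k\frac{(4N^2p_je^\lambda)^k}{(k!)^2}\le\exp\big(4N(p_je^\lambda)^{1/2}\big).$$

Let $Z_j$ be the largest number of disjoint successive pairs of $j$-marked sites on a path, each pair lying in one horizontal band. For $k$ such pairs, there are at most $(2N)^{2k}/(2k)!$ choices of the first coordinates and at most $(b+1)^k(2N)^k/k!$ choices of the second coordinates. Hence
$$Ee^{\lambda Z_j}\le\sum_k\frac{(CN^3bp_j^2e^\lambda)^k}{(k!)^3}\le\exp\big(CN(bp_j^2e^\lambda)^{1/3}\big).$$
The same bound holds for the analogous variable $Z_j'$ defined with vertical bands.

Take $\lambda=200$ and apply Hölder's inequality. For nonnegative coefficients with $\sum_j(\alpha_j+2\beta_j)\le200$,
$$\log E\exp\sum_j\big(\alpha_jY_j+\beta_j(Z_j+Z_j')\big)\le CN\sum_j\big(\alpha_j2^{-j}+\beta_jb^{1/3}2^{-4j/3}\big). \tag{7.1}$$

A non-dominant $j$-marked site shares a band with another $j$-marked site of the same path. So a path has at most $3(Z_j+Z_j')$ such sites. With all sums restricted to $2^j<5H$, we have
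$$T\le N+\sum_j2^jY_j,\qquad V_h\le N+3\sum_{2^j<h}4^jY_j,$$
$$W^*\le N+\sum_{2^j\le b}2^jY_j+3\sum_{2^j>b}2^j(Z_j+Z_j'),$$
where the bound on $V_h$ holds for all $1\le h\le5H$.

We pass to the tilted law by the entropy inequality
$$E_\theta Y\le\mathcal H+\log Ee^Y. \tag{7.2}$$
Apply it first with $Y=\theta^2V_{5H}$. By (i) and (7.1),
$$2\mathcal H\le\theta^2E_\theta V_{5H}\le\mathcal H+C\theta^2HN,$$
so $\mathcal H\le CN/H$. Now apply (7.2) and (7.1) with $Y=T/H$, $Y=V_h/h^2$ and $Y=W^*/H$. Since there are at most $CJ$ indices $j$, we obtain
$$E_\theta T\le CJN,\qquad E_\theta V_h\le ChN,$$
$$E_\theta W^*\le CN\Big(\log b+b^{1/3}\sum_{2^j>b}2^{-j/3}\Big)\le CN\log b .$$
Finally, $\Phi(\theta)\le E_\theta T$ because $\mathcal H\ge0$. ∎
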